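\documentclass[a4paper,11pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm, enumerate}

\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\NT}{NT}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Vect}{span}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\car}{char}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\id}{id}
\renewcommand{\setminus}{\smallsetminus}
\def\K{\mathbb{K}}
\def\Kbar{\overline{\mathbb{K}}}
\def\calB{\mathcal{B}}
\def\calF{\mathcal{F}}
\def\calG{\mathcal{G}}
\def\calH{\mathcal{H}}
\def\fsl{\mathfrak{sl}}
\def\frg{\mathfrak{g}}

\theoremstyle{definition}
\newtheorem{Def}{Definition}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{claim}{Claim}

\title{Spaces of matrices with a sole eigenvalue:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

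\begin{document}
\maketitle

\begin{abstract}
Let $\K$ be any field and let $n\geq 3$. De Seguins Pazzis proved that a linear space of $n$ by $n$ matrices, each with at most one eigenvalue in $\K$, has dimension at most $1+\binom n2$. He also proved that a space of this dimension whose matrices have a sole eigenvalue in $\Kbar$ is triangularizable, unless $(n,\car\K)$ is $(3,3)$ or $(4,2)$.
We give a short, self-contained proof. It produces a common eigenvector from one $2$ by $2$ determinant and the formula for the characteristic polynomial of a rank $1$ perturbation. The two exceptional cases are classified as well.
\end{abstract}

\section{Introduction}\label{intro}

Throughout, $\K$ is a field, with no restriction on its size or characteristic, and $\Kbar$ is an algebraic closure of $\K$. We identify $\Mat_n(\K)$ with the algebra of endomorphisms of $E:=\K^n$. Its subspaces of strictly upper-triangular matrices and of trace zero matrices are $\NT_n(\K)$ and $\fsl_n(\K)$. The matrix units are written $E_{i,j}$, and $\chi_M$ is the characteristic polynomial of $M$. We write $V\sim W$ when the subspaces $V$ and $W$ are \textbf{similar}, i.e., conjugate under $\GL_n(\K)$.

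For $y\in E$ and a linear form $f$ on $E$, we denote by $y\otimes f$ the map $z\mapsto f(z)\,y$. For a subspace $U$ of $E$, the linear forms that vanish on $U$ make up the space $U^\circ$. We shall often use two facts: a vector space is spanned by the complement of any proper subspace, and it is never the union of two proper subspaces.

\paragraph{}
The subject begins with the following theorem. It is due to Gerstenhaber \cite{Gerstenhaber} for large enough fields and to Serezhkin \cite{Serezhkin} in general; see also \cite{Mathes}.

\begin{theo}[Gerstenhaber, Serezhkin]\label{Gersten}
A linear space of nilpotent matrices of $\Mat_n(\K)$ has dimension at most $\binom n2$, with equality only if it is similar to $\NT_n(\K)$.
\end{theo}

Spaces with a bounded number of eigenvalues were studied in characteristic $0$ in \cite{Omladic,Loewy,Sivic}. Over arbitrary fields, the case of one eigenvalue was treated by de Seguins Pazzis \cite{sole}, whose terminology we keep.

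\begin{Def}
A linear subspace $V$ of $\Mat_n(\K)$ is called \textbf{$1$-spec} if each of its matrices has at most one eigenvalue in $\K$, and \textbf{$\overline1$-spec} if each has exactly one eigenvalue in $\Kbar$. It has a \textbf{trivial spectrum} if none of its matrices has a non-zero eigenvalue in $\K$.
\end{Def}

Our purpose is to simplify the proof of the main result of \cite{sole}, which consists of the next two statements.

\begin{theo}\label{bound}
Every $1$-spec subspace of $\Mat_n(\K)$ has dimension at most $1+\binom n2$, except when $n=\car(\K)=2$, where the bound is $3$.
\end{theo}

\begin{theo}\label{main}
Let $n\geq3$, and assume that $n\geq 5$ or that $\car(\K)$ does not divide $n$. Then every $\overline1$-spec subspace of $\Mat_n(\K)$ with dimension $1+\binom n2$ is similar to $\K I_n+\NT_n(\K)$.
\end{theo}

Two cases with $n\geq 3$ are left out, and we settle them too. When $\car(\K)=2$ and $\delta\in\K$, set
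\begin{align*}
\calB&:=\left\{\begin{bmatrix}X&Y\\0&X\end{bmatrix} \mid X\in\fsl_2(\K),\ Y\in\Mat_2(\K)\right\},\\
\calH_\delta&:=\left\{\begin{bmatrix}X&Y\\ \delta Y+sI_2&X\end{bmatrix}\mid X,Y\in\fsl_2(\K),\ s\in\K\right\}.
\end{align*}

\begin{theo}\label{four}
Assume that $\car(\K)=2$. Up to similarity, the $7$-dimensional $\overline1$-spec subspaces of $\Mat_4(\K)$ are $\K I_4+\NT_4(\K)$, $\calB$ and the spaces $\calH_\delta$. The only similarities among them are $\calH_\delta\sim\calH_{a^2\delta+b^2}$, with $a\in\K\setminus\{0\}$ and $b\in\K$.
\end{theo}

The list printed in \cite{sole} is incomplete: it lacks $\calB$, as well as the spaces $\calH_\delta$ in which $\delta$ is not a square. De Seguins Pazzis reports in \cite{fewII} that this case has since been corrected. We have not seen that correction, and we claim no priority for Theorem \ref{four}.

When $\car(\K)=3$, $\varepsilon\in\{0,1\}$ and $\delta\in\K$, let $V_{\varepsilon,\delta}$ be the span of $I_3$ and of
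\begin{equation}\label{gens}
A=\begin{bmatrix}0&1&0\\0&0&0\\1&0&0\end{bmatrix},\quad
B=\begin{bmatrix}0&0&0\\0&0&1\\ \delta&0&0\end{bmatrix},\quad
J=\begin{bmatrix}\varepsilon&0&1\\-1&0&0\\-\varepsilon&-\delta&-\varepsilon\end{bmatrix}.
\end{equation}
As in \cite{sole}, where the next theorem was first proved, we set $\calF_\delta:=V_{1,\delta}$ and $\calG_\delta:=V_{0,\delta}$.

\begin{theo}\label{three}
Assume that $\car(\K)=3$. Up to similarity, the $4$-dimensional $\overline1$-spec subspaces of $\Mat_3(\K)$ are $\K I_3+\NT_3(\K)$ and the spaces $\calF_\delta$ and $\calG_\delta$. The only similarities among them are $\calF_\delta\sim\calF_{\delta+b^3-b}$ and $\calG_\delta\sim\calG_{a^3\delta+b^3}$, with $a\in\K\setminus\{0\}$ and $b\in\K$.
\end{theo}

If $V$ is $\overline1$-spec, then so is $\K I_n+V$. By Theorem \ref{bound}, all the spaces considered in Theorems \ref{main}, \ref{four} and \ref{three} therefore contain $I_n$. One case is then immediate, as was noted in \cite{sole}.

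\begin{proof}[Proof of Theorem \ref{main} when $\car(\K)$ does not divide $n$]
The trace zero matrices of the given space are nilpotent, and they form a hyperplane of it that does not contain $I_n$. Apply Theorem \ref{Gersten} to this hyperplane.
\end{proof}

The difficulty lies in the case when $\car(\K)$ divides $n$. The only earlier proof known to us is the one in \cite{sole}; the later articles \cite{few,fewII} refer to it. It uses the diagonal-compatibility method. Two overlapping corners of the space are triangularized, their flags are matched, and a spanning family is written down. This family involves five unknown linear maps and one unknown matrix, which are then determined in turn.

We keep the first step of \cite{sole}, which triangularizes one corner, and replace the rest by a search for a common eigenvector. The new observation is that Theorem \ref{bound}, applied in size $n-2$, controls the matrices that stabilize a suitable plane. This also explains the exception for $n=4$: it comes from the exception for $n=2$ in Theorem \ref{bound}.

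\paragraph{Structure of the article:} ${}$\\
Theorem \ref{bound} is proved in Section \ref{boundsection}, and Theorem \ref{main} in Sections \ref{setup} and \ref{generic}. The only outside result used there is Theorem \ref{Gersten}. Section \ref{Gerstensection} derives that theorem from the same argument, so that nothing has to be quoted. The exceptional cases are dealt with in Sections \ref{foursection} and \ref{threesection}, and the main proof does not depend on them.

\section{The bound on the dimension}\label{boundsection}

\subsection{Adapted vectors}

\begin{Def}
Let $V$ be a linear subspace of $\Mat_n(\K)$. A non-zero vector $x\in E$ is \textbf{adapted} to $V$ if no matrix of $V$ has range $\K x$.
\end{Def}

The method of adapted vectors is due to de Seguins Pazzis, as is the use of a cycle to find one \cite{rank}. Point (a) below is Proposition 10 of \cite{rank}, and point (b) is in \cite{sole}. By choosing the basis well, we get both from one argument.

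\begin{prop}\label{adapted}
Let $V$ be a linear subspace of $\Mat_n(\K)$.
\begin{enumerate}[(a)]
\item If $V$ has a trivial spectrum, then every basis of $E$ contains an adapted vector.
\item If $V$ is $1$-spec, $n\geq2$ and $(n,\car\K)\neq(2,2)$, then some vector is adapted.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that $(e_1,\dots,e_n)$ is a basis with no adapted vector, and choose non-zero linear forms $f_i$ with $e_i\otimes f_i\in V$. Draw an arrow $i\to j$ whenever $f_i(e_j)\neq0$, loops being allowed. An arrow leaves every vertex, so there is a cycle. Take a shortest one, with vertex set $\Gamma$. By minimality, each $i\in\Gamma$ has exactly one arrow into $\Gamma$. Hence, for $z:=\sum_{j\in\Gamma}e_j$, we have $f_i(z)\neq0$ for all $i\in\Gamma$. The matrix
$$M:=\sum_{i\in\Gamma}f_i(z)^{-1}\,e_i\otimes f_i$$
belongs to $V$ and fixes $z$. This proves (a).

For (b), suppose that no vector is adapted. If $n\geq3$, choose $e_1$ and $f_1$ first, and then complete the basis with vectors outside $\Ker f_1$. At least two arrows leave the vertex $1$, so $\Gamma$ cannot contain all the vertices. Then $M$ is singular and has the eigenvalues $0$ and $1$, a contradiction. If $n=2$, the rank $1$ matrices of $V$ must have trace zero. Thus $V$ contains $E_{1,2}$ and $E_{2,1}$, whose sum has the distinct eigenvalues $1$ and $-1$.
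\end{proof}

\subsection{Proof of Theorem \ref{bound}}

Let $V$ be $1$-spec, and let $x$ be adapted to $V$. Set
$$Z:=\{M\in V:\ Mx=0\},$$
and let $\overline Z$ be the space of endomorphisms of $E/\K x$ induced by $Z$. The map $Z\to\overline Z$ is bijective because $x$ is adapted, whence
\begin{equation}\label{count}
\dim V=\dim Vx+\dim\overline Z.
\end{equation}
Every matrix of $Z$ has the eigenvalue $0$, so $\overline Z$ has a trivial spectrum.

If $V$ itself has a trivial spectrum, then $x\notin Vx$. Induction on $n$ then gives $\dim V\leq (n-1)+\binom{n-1}2=\binom n2$, which is the bound of \cite{Quinlan,rank}. In general, applying this bound to $\overline Z$ yields
$$\dim V\leq n+\binom{n-1}2=1+\binom n2.$$
Two cases are not covered by Proposition \ref{adapted}. The case $n=1$ is trivial, and if $n=\car(\K)=2$ then $\dim V\leq3$ because $E_{1,1}\notin V$. \qed

\section{The $\overline1$-spec subspaces of largest dimension}

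\subsection{The setting}\label{setup}

Let $n\geq3$, and let $V$ be a $\overline1$-spec subspace of $\Mat_n(\K)$ with dimension $1+\binom n2$. Recall that $I_n\in V$, and note that the singular matrices of $V$ are nilpotent. Let $x$ be any adapted vector. Formula \eqref{count} forces
$$Vx=E\qquad\text{and}\qquad\dim\overline Z=\binom{n-1}2.$$
By Theorem \ref{Gersten} in size $n-1$, there is a basis $(e_1,\dots,e_{n-1},x)$ of $E$ such that $\overline Z$ is represented by $\NT_{n-1}(\K)$ in the induced basis of $E/\K x$. Set
$$P:=\Vect(e_1,x)\qquad\text{and}\qquad H:=\Vect(e_1,\dots,e_{n-2},x).$$
This description of $\overline Z$ remains valid if $e_{n-1}$ is replaced by any vector outside $H$.

\begin{claim}\label{plane}
For every $y\in E\setminus H$, some $M\in V$ satisfies $Mx=y$ and $My\in\Vect(x,y)$.
\end{claim}

\begin{proof}
Choose $M\in V$ with $Mx=y$. Since $Zy+\K x=H$, we have $Zy+\Vect(x,y)=E$. So it suffices to add a suitable element of $Z$ to $M$.
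\end{proof}

\subsection{The case $n\geq5$}\label{generic}

\begin{claim}\label{kernel}
Let $N\in Z$ and $y\in E\setminus H$. If $Ny\in\K x$, then $Ny=0$.
\end{claim}

\begin{proof}
We may take $e_{n-1}=y$. The matrices of $V$ that stabilize the plane $Q:=\Vect(x,y)$ induce a $\overline1$-spec space $V'$ of endomorphisms of $E/Q$, which we write in the basis given by $e_1,\dots,e_{n-2}$. The matrices of $Z$ that map $y$ into $\K x$ induce precisely $\NT_{n-2}(\K)$, so $V'$ contains $\K I_{n-2}+\NT_{n-2}(\K)$. As $n-2\geq3$, Theorem \ref{bound} shows that
$$V'=\K I_{n-2}+\NT_{n-2}(\K).$$

Take $M$ as in Claim \ref{plane}. On $E/Q$, the matrices $M$ and $M+N$ induce triangular matrices with the same diagonal. Hence they have the same sole eigenvalue, and their restrictions to $Q$ have the same determinant. In the basis $(x,y)$, these restrictions read
$$\begin{bmatrix}0&a\\1&b\end{bmatrix}\quad\text{and}\quad\begin{bmatrix}0&a+c\\1&b\end{bmatrix},\qquad\text{where }Ny=cx.$$
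Therefore $c=0$.
\end{proof}

\begin{claim}\label{rankone}
There is a non-zero vector $v\in P$ such that $v\otimes f\in V$ for all $f\in P^\circ$.
\end{claim}

\begin{proof}
For $f\in P^\circ$, the endomorphism of $E/\K x$ induced by $e_1\otimes f$ lies in $\overline Z$. So there is a unique linear form $\varphi(f)$, depending linearly on $f$, such that
$$e_1\otimes f+x\otimes\varphi(f)\in Z.$$
Let $f\in P^\circ\setminus H^\circ$. Then $\Ker f$ is spanned by vectors outside $H$, and $\varphi(f)$ vanishes on each of them by Claim \ref{kernel}. Hence $\varphi(f)=c_f\,f$ for some $c_f\in\K$.

If $f$ and $g$ are independent modulo $H^\circ$, linearity gives $c_f=c_{f+g}=c_g$. If they are not, we compare both with a third form, which is possible since $\dim(P^\circ/H^\circ)=n-3\geq2$. Thus $c_f$ is a constant $c$. As $P^\circ\setminus H^\circ$ spans $P^\circ$, the vector $v:=e_1+cx$ has the required property.
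\end{proof}

We now use the classical formula for a rank $1$ perturbation, familiar from pole placement in control theory. For every matrix $M$ and every linear form $f$,
\begin{equation}\label{perturb}
\chi_{M+v\otimes f}(t)=\chi_M(t)\Bigl(1-f\bigl((tI_n-M)^{-1}v\bigr)\Bigr)
=\chi_M(t)\Bigl(1-\sum_{k\geq0}\frac{f(M^kv)}{t^{k+1}}\Bigr),
\end{equation}
where the sum is a formal series in $1/t$.

\begin{claim}\label{eigen}
The vector $v$ is an eigenvector of every matrix of $V$.
\end{claim}

\begin{proof}
Let $M\in V$, and set $U:=\Vect(v,Mv,M^2v,\dots)$. By \eqref{perturb}, the map $f\mapsto\chi_{M+v\otimes f}-\chi_M$ is linear, with kernel $U^\circ$.

Write $n=qm$, where $m\neq0$ in $\K$ and $q$ is a power of $\car(\K)$, with $q=1$ in characteristic $0$. The coefficient of $t^{n-q}$ in $(t-\lambda)^n=(t^q-\lambda^q)^m$ is $-m\lambda^q$. Hence this single coefficient determines the characteristic polynomial of a matrix of $V$. Since $\dim P^\circ\geq2$, it takes the same value on $M$ and on $M+v\otimes f$ for some non-zero $f\in P^\circ$. Then $f\in U^\circ$, and so $U\neq E$.

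Now let $f\in P^\circ$ be arbitrary. The matrices $M$ and $M+v\otimes f$ of $V$ stabilize $U$ and agree on the non-zero space $E/U$. They therefore have the same sole eigenvalue, hence the same characteristic polynomial, and $f\in U^\circ$. It follows that $U\subset P$.

Thus every matrix of $V$ stabilizes $\K v$ or $P$. Those that stabilize $P$ form a proper subspace of $V$, because $Vx=E$. So all the matrices of $V$ stabilize $\K v$.
\end{proof}

By Claim \ref{eigen}, we have $V=\K I_n\oplus W$, where $W:=\{M\in V:\ Mv=0\}$. The space $W$ consists of nilpotent matrices and has dimension $\binom n2$, so $W\sim\NT_n(\K)$ by Theorem \ref{Gersten}. Theorem \ref{main} is proved. \qed

\subsection{Recovering Theorem \ref{Gersten}}\label{Gerstensection}

The reader who accepts Theorem \ref{Gersten} can skip this section. The inequality in that theorem was obtained in Section \ref{boundsection}, and we prove the case of equality by induction on $n$.

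Let $W$ be a space of nilpotent matrices with dimension $\binom n2$, where $n\geq2$. It suffices to find an invariant subspace with dimension $0<k<n$. Indeed, since $\binom n2=\binom k2+\binom{n-k}2+k(n-k)$, the spaces induced on that subspace and on the quotient then have the largest possible dimensions, and the induction hypothesis applies to both.

The case $n=2$ is obvious. For $n\geq3$, set $V:=\K I_n\oplus W$, whose singular matrices are the elements of $W$. Section \ref{setup} and Claims \ref{kernel} to \ref{eigen} use Theorem \ref{Gersten} only in size $n-1$. If $n\geq5$, Claim \ref{eigen} therefore gives an invariant line.

Let $n=4$. By Proposition \ref{adapted}(a), the ranges of the rank $1$ matrices of $W$ span a proper subspace $R$ of $E$. Choose $x$ outside $R$. Claim \ref{kernel} still holds, because $N\in W$ implies that $M$ and $M+N$ have the same eigenvalue. In Claim \ref{rankone}, all the vectors $e_1+c_fx$ lie in $R$, so $c_f$ is again constant. The proof of Claim \ref{eigen} is unchanged.

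Let $n=3$. The adjugate of a matrix $A\in W$ is $A^2$, so
$$0=\det(A+B)=\tr(A^2B)+\tr(AB^2)\qquad\text{for all }A,B\in W.$$
Hence $(A,B)\mapsto\tr(A^2B)$ is a bilinear form on $W$, and it is alternating. As $\dim W=3$, its radical contains some $A\neq0$. If $A^2=0$, then $A$ has rank $1$. Otherwise $A^2=y\otimes g$ has rank $1$ and $g(Vy)=\{0\}$, so that $Vy\neq E$ and $y$ is not adapted. In either case, $W$ contains a rank $1$ matrix $v\otimes f$. By \eqref{perturb}, we have $f(M^kv)=0$ for all $M\in W$ and $k\geq0$. So each $M\in W$ stabilizes the line $\K v$ or the plane $\Ker f$, and one of the two is invariant under $W$. \qed

\subsection{The case $n=4$ in characteristic $2$}\label{foursection}

We return to the setting of Section \ref{setup}, with $n=4$, $\car(\K)=2$ and $e_4:=x$. Trace identities of the kind used in \cite{Mathes,sole} will determine $V$. Denote by $V^\bot$ the orthogonal of $V$ for the form $\tr(MN)$, and write $[M,N]:=MN+NM$.

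For $M\in V$, the coefficients of $t^3$ and $t^2$ in $\chi_M$ vanish, and so does $\tr(M^3)$. Polarizing, we get
$$\tr(MN)=0\quad\text{and}\quad\tr(M^2N)=\tr(MN^2)\qquad\text{for all }M,N\in V.$$
Polarizing the second identity once more shows that $V^\bot$ contains $[M,N]$ for all $M,N$ in $V$. Moreover, $V^\bot$ contains no matrix with range $\K e_4$, because $Ve_4=E$.

\begin{claim}
For a suitable basis and suitable scalars $\alpha$ and $\beta$, the space $V$ contains
$$A=E_{1,2}+\beta E_{4,3},\quad B=E_{2,3}+\alpha E_{4,1},\quad C=E_{1,3}+\alpha E_{4,2},\quad D=E_{3,4}+\beta E_{2,1}.$$
\end{claim}

\begin{proof}
Let $A,B,C$ be the elements of $Z$ that induce $E_{1,2},E_{2,3},E_{1,3}$ on $E/\K e_4$. After replacing $e_2$ with $Be_3$ and $e_1$ with $Ae_2$, we have
$$A=E_{1,2}+\mu E_{4,1}+\beta E_{4,3}\quad\text{and}\quad B=E_{2,3}+\alpha E_{4,1}+\gamma E_{4,2}.$$
The matrices $[A,B]+C$ and $[A,C]$ lie in $V^\bot$ and map $E$ into $\K e_4$, so they are zero. This gives $C=E_{1,3}+\alpha E_{4,2}$, and then $\mu=0$.

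For $j\in\{2,3\}$, take a matrix of $V$ that maps $e_4$ to $e_j$. Adding a combination of $I_4$, $A$ and $C$, we obtain $M_j\in V$ with first row zero and $M_je_4\in e_j+\K e_4$. The restrictions of $B,M_2,M_3$ to $\Vect(e_2,e_3,e_4)$ span a $3$-dimensional space of nilpotent endomorphisms. By Theorem \ref{Gersten}, they have a common non-zero null vector. If $\gamma\neq0$, the kernel of the first one is $\K e_4$, whereas $M_2e_4\neq0$. Hence $\gamma=0$.

Claim \ref{plane} gives $D\in V$ that stabilizes $\Vect(e_3,e_4)$ and maps $e_4$ to $e_3$. Adding a multiple of $A$, we make its $(1,2)$ entry zero. Its first two diagonal entries then equal its eigenvalue, and adding a multiple of $I_4$ makes $D$ nilpotent. Now replace $e_3$ with $De_4\in e_3+\K e_4$, which leaves the matrices of $A,B,C$ unchanged. Then $De_3=0$, so
$$D=E_{3,4}+d_1E_{2,1}+d_2E_{3,2}+d_3E_{3,1}+d_4E_{4,2}+d_5E_{4,1}.$$
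Orthogonality to $A$, $B$ and $C$ gives $d_1=\beta$ and $d_2=d_3=0$. Finally, $B^2=C^2=0$, whence $d_4=\tr(BD^2)=0$ and $d_5=\tr(CD^2)=0$.
\end{proof}

It follows that $V^\bot$ also contains
$$F:=[B,D]=E_{2,4}+\alpha E_{3,1}\quad\text{and}\quad G:=[C,D]+\beta B=E_{1,4}+\alpha E_{3,2}.$$
A matrix is orthogonal to $A,B,C,D,F,G$ exactly when it is a combination of these six matrices plus a diagonal one. Since $Ve_4=E$, we deduce that $V$ contains $F+\Delta$ and $G+\Delta'$ for some diagonal matrices $\Delta$ and $\Delta'$. Each of these sums is triangular after a reordering of the basis, so $\Delta$ and $\Delta'$ are scalar. Therefore
$$V=\Vect(I_4,A,B,C,D,F,G).$$
There are three cases.
\begin{itemize}
\item If $\alpha=\beta=0$, this space is $\K I_4+\NT_4(\K)$.
\item If $\alpha=0$ and $\beta\neq0$, it is $\calB$ in the basis $(e_1,e_2,\beta e_4,e_3)$.
\item If $\alpha\neq0$, it is $\calH_{\beta/\alpha}$ in the basis $(e_1,e_3,\alpha e_4,e_2)$.
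\end{itemize}

Conversely, $\calB$ is clearly $\overline1$-spec. Conjugation by $\left[\begin{smallmatrix}I_2&0\\bI_2&aI_2\end{smallmatrix}\right]$ maps $\calH_\delta$ onto $\calH_{a^2\delta+b^2}$. Over $\Kbar$, we can thus reduce $\delta$ to $0$. The characteristic polynomial is then
$$\det\bigl((tI_2+X)^2+sY\bigr)=t^4+(\det X)^2+s^2\det Y,$$
which has a sole root. So $\calH_\delta$ is $\overline1$-spec.

It remains to tell the spaces apart. The space $\calB$ has an invariant plane but no invariant line, whereas $\calH_\delta$ generates the algebra $\Mat_4(\K)$. Hence the three types are distinct. Next, set
$$T:=\begin{bmatrix}0&I_2\\ \delta I_2&0\end{bmatrix}\quad\text{and}\quad S:=\begin{bmatrix}0&0\\I_2&0\end{bmatrix},$$
so that $T^2=\delta I_4$ and $[S,T]=I_4$. Identifying $X$ with $\Diag(X,X)$, we write the elements of $\calH_\delta$ as $M=X+YT+sS$. We claim that
$$\{M\in\calH_\delta:\ [M,\calH_\delta]\subset\K I_4\}=\Vect(I_4,T).$$
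Indeed, let $M$ belong to the left-hand side. Then $[M,S]=Y$ is scalar. So $[M,Y'T]=[X,Y']\,T+sY'$ is scalar for all $Y'\in\fsl_2(\K)$, which forces $s=0$ and $X\in\K I_2$. The reverse inclusion is clear.

Consequently, a similarity from $\calH_{\delta'}$ to $\calH_\delta$ maps the matrix $T$ of $\calH_{\delta'}$ to some $aT+bI_4$ with $a\neq0$. Squaring gives $\delta'=a^2\delta+b^2$, and Theorem \ref{four} is proved. \qed

\section{The case $n=3$ in characteristic $3$}\label{threesection}

Assume that $\car(\K)=3$. We attach to each space a single matrix, and read the classification from its characteristic polynomial. This replaces the study of changes of bases in \cite{sole}.

The two ingredients are classical. One is the correspondence of Cartan and Chevalley between maximal isotropic subspaces and pure spinors \cite{Chevalley}. The other is that, in characteristic $3$, the bracket on $\fsl_3(\K)/\K I_3$ is an octonionic cross product (see, e.g., \cite{Elduque}). We prove what we need of both.

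\subsection{The line attached to a space}

For $M\in\fsl_3(\K)$, one has $\chi_M=t^3+\tr(M^2)\,t-\det M$. The $7$-dimensional space $\frg:=\fsl_3(\K)/\K I_3$ inherits the bracket $[M,N]:=MN-NM$ and the form $\langle M,N\rangle:=\tr(MN)$, which is non-degenerate on $\frg$. As observed in \cite{sole}, the $\overline1$-spec condition amounts to isotropy: the $4$-dimensional $\overline1$-spec spaces are the preimages of the $3$-dimensional totally isotropic subspaces of $\frg$. These are maximal totally isotropic subspaces.

Take the coefficient of $s$ in the Cayley--Hamilton identity for $M+sX$. Since $[M,[M,X]]=M^2X+MXM+XM^2$ in characteristic $3$, we obtain
\begin{equation}\label{cross}
[M,[M,X]]=\langle M,X\rangle\,M-\langle M,M\rangle\,X\qquad\text{in }\frg.
\end{equation}
For $M\in\frg$, define an endomorphism of the $8$-dimensional space $\Sigma:=\K\times\frg$ by
$$\rho_M(\xi,X):=\bigl(-\langle M,X\rangle,\ [M,X]+\xi M\bigr).$$
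Identity \eqref{cross} gives $\rho_M^2=-\langle M,M\rangle\id$, and hence $\rho_M\rho_N+\rho_N\rho_M=\langle M,N\rangle\id$. In particular, for every non-zero $\sigma\in\Sigma$, the \textbf{annihilator} $\{M\in\frg:\ \rho_M\sigma=0\}$ is totally isotropic.

\begin{lemme}\label{spinor}
Every $3$-dimensional totally isotropic subspace $U$ of $\frg$ is the annihilator of a non-zero $\sigma\in\Sigma$, which is unique up to a scalar factor.
\end{lemme}

\begin{proof}
Choose a basis $(M_1,M_2,M_3)$ of $U$, and elements $N_1,N_2,N_3$ of $\frg$ such that $\langle M_i,N_j\rangle$ is $1$ for $i=j$ and $0$ otherwise. Set $\Sigma_0:=\Sigma$ and $\Sigma_i:=\Sigma_{i-1}\cap\Ker\rho_{M_i}$. Both $\rho_{M_i}$ and $\rho_{N_i}$ anticommute with $\rho_{M_j}$ for $j<i$, so they stabilize $\Sigma_{i-1}$. The relations $\rho_{M_i}^2=0$ and $\rho_{M_i}\rho_{N_i}+\rho_{N_i}\rho_{M_i}=\id$ show that, on $\Sigma_{i-1}$, the kernel of $\rho_{M_i}$ equals its range. Thus the dimension is halved at each step, and $\Sigma_3$ is a line. The annihilator of a generator of this line contains $U$, and equals $U$ by maximality.
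\end{proof}

The group $\GL_3(\K)$ acts on $\Sigma$ by conjugating the second component, and the construction is compatible with this action. So two spaces are similar if and only if their lines in $\Sigma$ are conjugate.

\subsection{Proof of Theorem \ref{three}}

Let $\varepsilon\in\{0,1\}$ and $\delta\in\K$. The matrix
$$X_{\varepsilon,\delta}:=\begin{bmatrix}-\varepsilon&0&1\\-1&0&0\\0&-\delta&\varepsilon\end{bmatrix}$$
is cyclic, with characteristic polynomial $t^3-\varepsilon t-\delta$. It is orthogonal to the matrices $A,B,J$ of \eqref{gens}, and
$$[X_{\varepsilon,\delta},A]=-\varepsilon A-I_3,\qquad[X_{\varepsilon,\delta},B]=-\varepsilon B+\delta I_3,\qquad[X_{\varepsilon,\delta},J]=-\varepsilon J.$$
Hence $V_{\varepsilon,\delta}$ is a $4$-dimensional $\overline1$-spec space, and its line is spanned by $(-\varepsilon,X_{\varepsilon,\delta})$. Likewise, the line of $\K I_3+\NT_3(\K)$ is spanned by $(0,E_{1,3})$.

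Now let $V$ be any $4$-dimensional $\overline1$-spec space. Its line has a generator $(-\varepsilon,X)$ with $\varepsilon\in\{0,1\}$. For a non-zero $M\in V/\K I_3$, we have $\langle M,X\rangle=0$ and $[X,M]=-\varepsilon M$. This shows that $X\neq0$ in $\frg$ and, by \eqref{cross}, that
$$\varepsilon M=[X,[X,M]]=-\langle X,X\rangle\,M.$$
So $X$ is represented by a non-scalar matrix with characteristic polynomial $t^3-\varepsilon t-\delta$, for some $\delta\in\K$.
\begin{itemize}
\item If this matrix is cyclic, it is similar to $X_{\varepsilon,\delta}$, and $V\sim V_{\varepsilon,\delta}$.
\item Otherwise, it has a multiple eigenvalue $\theta\in\K$. Then $\varepsilon=0$, the matrix is similar to $\theta I_3+E_{1,3}$, and $V\sim\K I_3+\NT_3(\K)$.
\end{itemize}

The value of $\varepsilon$, and whether $X$ is cyclic, depend only on the similarity class of $V$. The three types are therefore distinct. Finally, $V_{\varepsilon,\delta}\sim V_{\varepsilon,\delta'}$ if and only if $X_{\varepsilon,\delta'}$ is similar to $aX_{\varepsilon,\delta}+bI_3$ for some $a\neq0$ and some $b$, with $a=1$ when $\varepsilon=1$. Both matrices being cyclic, it suffices to compare their characteristic polynomials. The condition is $\delta'=\delta+b^3-b$ when $\varepsilon=1$, and $\delta'=a^3\delta+b^3$ when $\varepsilon=0$. \qed

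\end{document}
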